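# Hermite expansions in Gelfand–Shilov spaces via Hardy's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boiti, Jornet, Oliaro and Schindl proved that the Hermite functions are an absolute Schauder basis of the Gelfand–Shilov spaces defined by a weight matrix, and they identified the coefficient spaces. We give a short, self-contained proof of this theorem in full generality, and of the resulting nuclearity. The main step uses Hardy's inequality to bound a power of the creation operator by monomials $x^\alpha\partial^\beta$ of exactly the same order, so that no lower-order terms have to be estimated. The proof also shows that, for the basis property, one of the two hypotheses can be replaced by the assumption that the space is nonzero.

## 1. The theorem

The letters $\alpha,\beta,\gamma,\nu,\varepsilon$ denote elements of $\mathbb N_0^d$. We write $e_j$ for the unit vectors and $\mathbf 1=(1,\dots,1)$, and we put $0^0=1$.

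Fix a *weight matrix*, that is, a family of positive sequences $M^{(\lambda)}=(M^{(\lambda)}_\nu)_\nu$, $\lambda>0$, with $M^{(\lambda)}_0=1$ and $M^{(\lambda)}\le M^{(\kappa)}$ for $\lambda\le\kappa$. By a *weight* we mean any sequence
$$M_\nu=h^{|\nu|}M^{(\lambda)}_\nu,\qquad h,\lambda>0 .$$
It defines Banach spaces $S_M\subset C^\infty(\mathbb R^d)$ and $\Lambda_M\subset\mathbb C^{\mathbb N_0^d}$ through the norms
$$
\|f\|_M=\sup_{\alpha,\beta}\frac{\|x^\alpha\partial^\beta f\|_\infty}{M_{\alpha+\beta}},
\qquad
|c|_M=\sup_{\gamma,\nu}\frac{|c_\gamma|\,\gamma^{\nu/2}}{M_\nu}.
$$
By the definition of the associated function $\omega_{M^{(\lambda)}}(t)=\sup_\nu\log(|t^\nu|/M^{(\lambda)}_\nu)$, the second norm equals $\sup_\gamma|c_\gamma|\exp\omega_{M^{(\lambda)}}(\gamma^{1/2}/h)$, which is the form used in [BJOS].

In the *Roumieu case*, $S=\bigcup_M S_M$ and $\Lambda=\bigcup_M\Lambda_M$ carry the locally convex inductive limit topologies. In the *Beurling case*, $S=\bigcap_M S_M$ and $\Lambda=\bigcap_M\Lambda_M$ carry the projective limit topologies. These are the spaces $\mathcal S_{\{\mathcal M\}},\Lambda_{\{\mathcal M\}}$ and $\mathcal S_{(\mathcal M)},\Lambda_{(\mathcal M)}$ of [BJOS].

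The two hypotheses are derivation closedness and a growth condition:
$$
M^{(\lambda)}_{\nu+e_j}\le A^{|\nu|+1}M^{(\kappa)}_\nu\quad\text{for all }\nu,j,\tag{D}
$$
$$
\alpha^{\alpha/2}M^{(\lambda)}_\beta\le B\,r^{|\alpha|}K^{|\alpha+\beta|}M^{(\kappa)}_{\alpha+\beta}\quad\text{for all }\alpha,\beta.\tag{G}
$$
They are understood with the following quantifiers, all parameters being positive.

| | Roumieu | Beurling |
|---|---|---|
| (D) | $\forall\lambda\ \exists\kappa\ge\lambda\ \exists A\ge1$ | $\forall\kappa\ \exists\lambda\le\kappa\ \exists A\ge1$ |
| (G) | $\forall\lambda\ \exists\kappa\ge\lambda\ \exists K,r,B$ | $\forall\kappa\ \exists\lambda\le\kappa\ \exists K\ \forall r\ \exists B$ |

Up to the names of the parameters, these are conditions (3.6), (3.7) and (3.2), (3.3) of [BJOS].

Let $H_\gamma$ be the Hermite functions. Put $\xi_\gamma(f)=\int fH_\gamma\,dx$ and $Tf=(\xi_\gamma(f))_\gamma$.

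**Theorem 1** ([BJOS, Theorem 5.1 and Corollary 5.5]). *Assume (D) and (G), in either the Roumieu or the Beurling case. Then $T:S\to\Lambda$ is a topological isomorphism, the Hermite functions are an absolute Schauder basis of $S$, and $S$ is nuclear.*

Here *absolute* means that $f\mapsto\sum_\gamma|\xi_\gamma(f)|\,p(H_\gamma)$ is a continuous seminorm on $S$ whenever $p$ is.

## 2. Earlier proofs and what is new

Hermite characterizations go back to Zhang [Z] for the classical Gelfand–Shilov spaces; see Simon [Si] for the Schwartz space. Langenbruch [L] proved the basis and isomorphism statements for a single weight sequence, and Aubry [A] treated weight functions in one variable. For isotropic log-convex sequences there are proofs by Lozanov-Crvenković and Perišić [LP], who also assume moderate growth, and by Vučković and Vindas [VV], who treat more general eigenfunction expansions. Debrouwere, Neyt and Vindas [DNV] characterize nuclearity for a different family of spaces defined by weight matrices.

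The only proof I know of Theorem 1 in full generality is that of [BJOS], which extends Langenbruch's method. It expands
$$(x-\partial)^\nu=\prod_j(x_j-\partial_j)^{\nu_j}=\sum_{\alpha+\beta\le\nu}C_{\alpha,\beta}(\nu)\,x^\alpha\partial^\beta ,$$
quotes Langenbruch's bounds on the coefficients, and absorbs the lower-order terms by Stirling's formula and (G). The proofs in [LP] and [VV] make corresponding expansions for powers of the harmonic oscillator and of a Shubin operator.

**The new step is Lemma 1 below, which makes this expansion unnecessary.** I have not found that lemma in the literature. We also estimate the Hermite functions directly in the supremum norm and never work with associated functions. The effect on the proof is as follows.

| In [BJOS] | Here |
|---|---|
| Expansion of $(x-\partial)^\nu$, coefficient bounds and absorption (Lemmas 4.1, 4.3, 4.4) | Lemma 1, which involves no weights |
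| Equivalence of the $L^2$ and $L^\infty$ systems of norms, by Sobolev embedding and Leibniz' rule (Proposition 3.4) | Not needed; the elementary bound (5) and Lemma 2 suffice |
| Estimates for associated functions (Lemmas 2.4, 3.2, 3.3) | The index shift (6) |
| Nuclearity through Köthe spaces and their duals (Theorems 5.3, 5.4) | The same inequality that shows the basis is absolute |
| Separate Roumieu and Beurling arguments | One argument |

Some ideas are retained from [L] and [BJOS]. We use the creation operator to bound Hermite coefficients. Lemma 2 is a supremum-norm version of Langenbruch's $L^2$ estimate [BJOS, Lemma 4.2]. The splitting of coordinates in (10) comes from the proof of [BJOS, Lemma 4.5]. No result of these papers is assumed.

Since there are no lower-order terms, (G) plays no part in the analytic estimates. This gives a second new result, Theorem 2 in Section 5: under (D) alone, the Hermite functions are an absolute Schauder basis of $S$ whenever $S\ne\{0\}$.

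## 3. Two inequalities

We use the following classical facts. The functions $H_\gamma(x)=\prod_jH_{\gamma_j}(x_j)$ are real Schwartz functions and form an orthonormal basis of $L^2(\mathbb R^d)$. In one variable, with $H_{-1}=0$,
$$
(x+\partial)H_k=\sqrt{2k}\,H_{k-1},\qquad (x-\partial)H_k=\sqrt{2k+2}\,H_{k+1}.\tag{1}
$$
Put
$$\rho_\nu(\gamma)=\sqrt{(\gamma+\nu)!/\gamma!}\,.$$

**Lemma 1.** *For every Schwartz function $f$ and all $\gamma,\nu$,*
$$
\rho_\nu(\gamma)\,|\xi_\gamma(f)|\ \le\ \|(x-\partial)^\nu f\|_2\ \le\ 6^{|\nu|}\max_{\alpha+\beta=\nu}\|x^\alpha\partial^\beta f\|_2 .
$$

*Proof.* Integration by parts and (1) give
$$\xi_{\gamma+\nu}\big((x-\partial)^\nu f\big)=\int f\,(x+\partial)^\nu H_{\gamma+\nu}\,dx=2^{|\nu|/2}\rho_\nu(\gamma)\,\xi_\gamma(f),$$
and the first inequality follows from Cauchy–Schwarz.

For a Schwartz function $g$ we have $\int\partial_j(x_jx^{2\alpha}|g|^2)\,dx=0$. Expanding the derivative and applying Cauchy–Schwarz gives Hardy's inequality
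$$
(2\alpha_j+1)\,\|x^\alpha g\|_2\le2\,\|x^{\alpha+e_j}\partial_jg\|_2 .\tag{2}
$$
Let $\alpha+\beta=\nu$. In the identity
$$x^\alpha\partial^\beta(x_jf)=x^{\alpha+e_j}\partial^\beta f+\beta_j\,x^\alpha\partial^{\beta-e_j}f$$
the last term is absent if $\beta_j=0$. Otherwise we estimate it by (2) with $g=\partial^{\beta-e_j}f$. In both cases,
$$
\|x^\alpha\partial^\beta(x_jf)\|_2
\le\Big(1+\frac{2\beta_j}{2\alpha_j+1}\Big)\|x^{\alpha+e_j}\partial^\beta f\|_2
\le 2\,\frac{\nu_j+1}{\alpha_j+1}\,\|x^{\alpha+e_j}\partial^\beta f\|_2 .\tag{3}
$$
The last fraction equals $\binom{\nu+e_j}{\alpha+e_j}\big/\binom\nu\alpha$. We therefore define
$$P_\nu(f)=\max_{\alpha+\beta=\nu}\binom\nu\alpha\|x^\alpha\partial^\beta f\|_2 ,$$
so that (3) gives $P_\nu(x_jf)\le2P_{\nu+e_j}(f)$. Also $P_\nu(\partial_jf)\le P_{\nu+e_j}(f)$, because $\binom\nu\alpha\le\binom{\nu+e_j}\alpha$. Hence
$$P_\nu\big((x_j-\partial_j)f\big)\le3P_{\nu+e_j}(f).$$
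Removing one factor at a time, we obtain
$$\|(x-\partial)^\nu f\|_2=P_0\big((x-\partial)^\nu f\big)\le3^{|\nu|}P_\nu(f).$$
Since $\binom\nu\alpha\le2^{|\nu|}$, this proves the second inequality. ∎

**Lemma 2.** *If $\alpha+\beta=\nu$, then $\|x^\alpha\partial^\beta H_\gamma\|_\infty\le2^{|\nu|}\rho_{\nu+\mathbf 1}(\gamma)$.*

*Proof.* Both sides factor over the coordinates, so let $d=1$. By (1), the functions $xH_k$ and $H_k'$ are
$$\sqrt{k/2}\,H_{k-1}\pm\sqrt{(k+1)/2}\,H_{k+1}.$$
Applying this $\nu$ times writes $x^\alpha\partial^\beta H_\gamma$ as a sum of at most $2^\nu$ terms $tH_k$, with $k\le\gamma+\nu$ and $t^2\le(\gamma+1)\cdots(\gamma+\nu)$. For each of these terms,
$$\|H_k\|_\infty^2\le\int|H_kH_k'|\,dx\le\|H_k'\|_2=\sqrt{k+1/2}\le\gamma+\nu+1 .\qquad∎$$

## 4. Proof of Theorem 1

Say that a statement about two weights $M,N$ holds *for enough pairs* if

- in the Roumieu case, for every $M$ it holds with some $N$;
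- in the Beurling case, for every $N$ it holds with some $M$.

In both cases, a linear map that is bounded from the $M$-norm to the $N$-norm for enough pairs is continuous between the limit spaces. Such statements can be chained: if two of them hold for enough pairs, then for enough pairs $(M,N)$ there is a weight $L$ such that the first holds for $(M,L)$ and the second for $(L,N)$.

Constants $C$ may depend on $d$ and on the weights, but not on functions, sequences or multi-indices. Define $\Lambda^\sharp$ in the same way as $\Lambda$, using the norms
$$|c|^\sharp_M=\sup_{\gamma,\nu}\frac{|c_\gamma|\,\rho_\nu(\gamma)}{M_\nu}.$$
We first identify $S$ with $\Lambda^\sharp$. Condition (G) is used only in Step 3.

### Step 1. The weighted estimates

For enough pairs,
$$
6^{|\nu|}M_{\nu+\varepsilon}\le CN_\nu\qquad\text{for all }\nu\text{ and all }|\varepsilon|\le5d.\tag{4}
$$
Indeed, for $|\varepsilon|\le1$ this follows from (D) with $M_\nu=h^{|\nu|}M^{(\lambda)}_\nu$ and $N_\nu=(6Ah)^{|\nu|}M^{(\kappa)}_\nu$, where $h>0$ is arbitrary. Chaining $5d$ times gives (4).

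We need two elementary bounds. Since $\prod_j(1+|x_j|)^{-1}\in L^2$,
$$
\|g\|_2\le C\max_{\varepsilon\in\{0,1\}^d}\|x^\varepsilon g\|_\infty .\tag{5}
$$
In particular, every $S_M$, and hence $S$, embeds continuously in $L^2$. Next, put $\theta_\gamma=\prod_j(1+\gamma_j)^{-2}$, a summable family. Then
$$
\rho_{\nu+\mathbf 1}(\gamma)\le\theta_\gamma\,\rho_{\nu+5\cdot\mathbf 1}(\gamma),\tag{6}
$$
because each coordinate contributes four more factors to $\rho_{\nu+5\cdot\mathbf 1}(\gamma)$, all at least $\sqrt{1+\gamma_j}$.

Let $(M,N)$ satisfy (4). For $f\in S_M$, Lemma 1 and (5) give
$$\rho_\nu(\gamma)|\xi_\gamma(f)|\le C\,6^{|\nu|}\|f\|_M\max_{\varepsilon\in\{0,1\}^d}M_{\nu+\varepsilon}\le C\|f\|_MN_\nu .$$
That is,
$$
|Tf|^\sharp_N\le C\|f\|_M.\tag{7}
$$
For $|c|_M^\sharp<\infty$ and $\alpha+\beta=\nu$, Lemma 2 and (6) give
$$|c_\gamma|\,\|x^\alpha\partial^\beta H_\gamma\|_\infty\le2^{|\nu|}\theta_\gamma\,|c|^\sharp_M\,M_{\nu+5\cdot\mathbf 1}\le C\theta_\gamma\,|c|^\sharp_M\,N_\nu .$$
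That is,
$$
\|c_\gamma H_\gamma\|_N\le C\theta_\gamma\,|c|^\sharp_M.\tag{8}
$$

### Step 2. $T:S\to\Lambda^\sharp$ is a topological isomorphism

By (7), $T$ is continuous. It is injective because the $H_\gamma$ are complete in $L^2$.

Let $c\in\Lambda^\sharp$. By (8), the series $Rc=\sum_\gamma c_\gamma H_\gamma$ converges absolutely in the Banach space $S_N$, for some $N$ in the Roumieu case and for every $N$ in the Beurling case. Hence it converges in $S$. Summing (8) over $\gamma$ shows that $R:\Lambda^\sharp\to S$ is continuous. The series also converges in $L^2$, so $TRc=c$. Therefore $T$ is bijective with inverse $R$.

### Step 3. $\Lambda^\sharp=\Lambda$, and $H_\gamma\in S$ for all $\gamma$

For enough pairs,
$$
2^{|\alpha+\beta|}\alpha^{\alpha/2}M_\beta\le CN_{\alpha+\beta}\qquad\text{for all }\alpha,\beta.\tag{9}
$$
Indeed, (G) gives this for $M_\nu=h^{|\nu|}M^{(\lambda)}_\nu$ and $N_\nu=(2rK)^{|\nu|}M^{(\kappa)}_\nu$ whenever $h\le r$. In the Roumieu case $r$ may be increased, so every $M$ occurs. In the Beurling case $r$ is arbitrary and $K$ does not depend on it, so every $N$ occurs.

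Given $\gamma$ and $\nu$, let $(\alpha_j,\beta_j)=(\nu_j,0)$ if $\nu_j>\gamma_j$, and $(\alpha_j,\beta_j)=(0,\nu_j)$ otherwise. Then $\alpha+\beta=\nu$ and
$$
\gamma^{\nu/2}\le\rho_\nu(\gamma)\le(\gamma+\nu)^{\nu/2}\le2^{|\nu|}\alpha^{\alpha/2}\gamma^{\beta/2}.\tag{10}
$$
The lower bound gives $|c|_M\le|c|^\sharp_M$. The upper bound, together with $|c_\gamma|\gamma^{\beta/2}\le|c|_MM_\beta$ and (9), gives $|c|^\sharp_N\le C|c|_M$. Thus $\Lambda^\sharp=\Lambda$ as locally convex spaces, and $T:S\to\Lambda$ is a topological isomorphism.

Since $\rho_\nu(\gamma)^2=\binom{\gamma+\nu}{\nu}\nu!$, we also have
$$
\sqrt{\nu!}\le\rho_\nu(\gamma)\le2^{|\gamma|+|\nu|}\sqrt{\nu!}\,.\tag{11}
$$
Taking $\beta=0$ in (9) gives $2^{|\nu|}\sqrt{\nu!}\le CN_\nu$. So each unit sequence $\delta_\gamma$ lies in $\Lambda^\sharp$, and $H_\gamma=R\delta_\gamma\in S$.

### Step 4. The basis property and nuclearity

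By Step 2, every $f\in S$ has the expansion $f=\sum_\gamma\xi_\gamma(f)H_\gamma$ in $S$. Since $S$ embeds continuously in $L^2$, the coefficients are unique and depend continuously on $f$. So $(H_\gamma)$ is a Schauder basis.

Chaining (7) and (8) gives, for enough pairs,
$$\|\xi_\gamma(f)H_\gamma\|_N\le C\theta_\gamma\|f\|_M .$$
Let $p$ be a continuous seminorm on $S$. This means that $p$ is bounded by a multiple of $\|\cdot\|_N$ for every $N$ (Roumieu), or for some $N$ (Beurling). Hence
$$q(f)=\sup_\gamma\ \theta_\gamma^{-1}|\xi_\gamma(f)|\,p(H_\gamma)$$
is bounded by a multiple of $\|\cdot\|_M$ for every $M$, respectively for some $M$. So $q$ is a continuous seminorm, and
$$
p(f)\le\sum_\gamma|\xi_\gamma(f)|\,p(H_\gamma)\le\Big(\sum_\gamma\theta_\gamma\Big)q(f).\tag{12}
$$
The second inequality shows that the basis is absolute.

For nuclearity we use its standard characterization [P, §4.1]. A locally convex space is nuclear if and only if every continuous seminorm $p$ satisfies $p\le\sum_n t_n|u_n|$ for some summable sequence $t_n\ge0$ and some equicontinuous sequence of linear functionals $u_n$. The first inequality in (12) has this form, with $t_\gamma=\theta_\gamma$ and $u_\gamma=\theta_\gamma^{-1}p(H_\gamma)\xi_\gamma$, since $|u_\gamma|\le q$. This completes the proof of Theorem 1. ∎

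## 5. The theorem without (G)

**Theorem 2.** *Assume only (D). Then $T:S\to\Lambda^\sharp$ is a topological isomorphism, $S$ is nuclear, and the following are equivalent:*

1. *$S\ne\{0\}$.*
2. *$\sup_\nu\sqrt{\nu!}/M_\nu<\infty$ for some weight $M$ (Roumieu), or for every weight $M$ (Beurling).*
3. *The Hermite functions belong to $S$ and are an absolute Schauder basis of it.*

*Proof.* Steps 1 and 2 use only (D) and give the isomorphism.

If $S\ne\{0\}$, some $c\in\Lambda^\sharp$ has an entry $c_\gamma\ne0$. By (11), $|c_\gamma|\sqrt{\nu!}\le|c|^\sharp_MM_\nu$ for all $\nu$, which gives statement 2.

Assume statement 2. Multiplication by $2^{|\nu|}$ permutes the weights, so (11) shows that every $\delta_\gamma$ lies in $\Lambda^\sharp$. Hence $H_\gamma=R\delta_\gamma\in S$. Step 4 now applies unchanged and gives statement 3 and nuclearity.

Statement 3 implies statement 1. In the remaining case $S=\{0\}$, nuclearity is trivial. ∎

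The introduction of [BJOS] raises the problem of deciding when $S$ is nontrivial. Proposition 4.7 there characterizes when $S$ contains the Hermite functions, assuming (D) and a supermultiplicativity condition. Theorem 2 settles the nontriviality problem for every matrix that satisfies (D).

Condition (D) and nontriviality together do not imply (G). For example, let $d=1$ and, for all $\lambda$,
$$M^{(\lambda)}_n=m_n=n!\,2^{s_n^2},\qquad s_0=0,\quad s_n=n-2^{\lfloor\log_2n\rfloor}\ \ (n\ge1).$$
Then $m_n\ge n!$ and $m_{n+1}\le8^{n+1}m_n$, so (D) and statement 2 hold in both cases. Condition (G) with $\alpha=1$ would force $m_n/m_{n+1}$ to grow at most exponentially. But this ratio equals $2^{(n-1)^2/4}/(n+1)$ for $n=2^k-1$, $k\ge1$.
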